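\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{The four-thirds bound for metric TSP on\\
LP solutions without small cyclic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four-thirds conjecture asserts that every solution $x$ of the
subtour relaxation of metric TSP can be rounded to a tour of cost at
most $\frac43c(x)$. For arbitrary edge costs, it is known for a few
classes of solutions, which are built from short cycles or minimum cuts
or have very few fractional edges. We prove it for solutions of the
opposite kind.

Call a cut of the support a $k$-bottleneck if both of its sides contain
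a cycle, it has no edge of value $1$, and its value is less than $k$.
We show that the conjecture holds for every half-integral solution
without a $6$-bottleneck, and for every solution, whatever its
denominators, without a $36$-bottleneck. The factor $4/3$ is best
possible in both statements, and the tour is found in randomized
polynomial time. For a solution with no restriction at all, we exceed
$\frac43c(x)$ by at most twice the LP cost of the edges that lie in
$36$-bottlenecks. We do not settle the full conjecture.
\end{abstract}

\section{Introduction}

In the traveling salesman problem (TSP) we are given a connected graph
with nonnegative edge costs $c$. We look for a cheapest \emph{tour},
that is, a connected spanning Eulerian multigraph on its edges. By
shortcutting, this is the same as finding a cheapest Hamilton cycle in
a metric. The algorithm of Christofides and Serdyukov \cite{Chr,Ser}
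returns a tour of cost at most $\frac32c(x)$ for every solution $x$ of
the subtour relaxation \cite{Wol}. The four-thirds conjecture says that
the right factor is $4/3$.

The worst known examples have unit costs. For this reason the unit-cost
problem, graph-TSP, has served as a testing ground for methods that
might later work for all costs. This paper carries one such method over
to arbitrary costs, under a condition on the cuts of $x$.

\subsection{Recent progress on the four-thirds conjecture}

For graph-TSP, M\"omke and Svensson \cite{MS} obtained the factor
$1.461$, and $4/3$ on subcubic graphs and for half-integral solutions.
Mucha \cite{Muc} sharpened their analysis to $13/9$, and Newman
\cite{New} to $25/18$ on graphs of maximum degree four. Seb\H{o} and
Vygen \cite{SV} reached $7/5$ on all graphs, which Gupta, Sohrabi and
Tun\c{c}el \cite{GST} recently lowered to $89/64$.

Much less is known for arbitrary costs. Karlin, Klein and Oveis Gharan
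\cite{KKO} showed that the gap is below $3/2$, and the margin is now
about $10^{-34}$ \cite{GKL}. Half-integral solutions are conjectured to
be the worst case \cite{SWZ}; for them, Klein and Taziki \cite{KT}
proved the bound $1.49776$. The factor $4/3$ is known for half-integral
solutions in three situations: when the half-edges form disjoint
triangles (Boyd and Carr \cite{BC}), when $2x$ splits into closed
trails of length at most four (Bhattacharjee \cite{Bha}), and when
every tight set other than a singleton is a union of two smaller tight
sets (Jin, Klein and Williamson \cite{JKW}). It is also known for
solutions with at most $n+8$ nonzero entries \cite{VVBM}.

\subsection{From removable pairings to even subgraphs}

M\"omke and Svensson choose a 2-connected subgraph and then a random
even subgraph $F$ that contains each of its edges with probability
$2/3$. The other edges are either discarded or doubled, and a removable
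pairing certifies that few have to be doubled. The pairing counts
edges, which is why the method is tied to unit costs.

We keep the random even subgraph and use no pairing. We connect the
components of $F$ by a doubled minimum spanning tree and bound the cost
of this tree one cost threshold at a time. This requires a bound on the
number of components of $F$ in every graph obtained by contracting
cheap edges.

Several ingredients come from earlier work. Patching a cycle cover
with few cycles is the approach of \cite{GLS,BSSS,Vis} to graph-TSP,
and Haddadan, Newman and Ravi \cite{HNR} use cycle covers that cross
all small cuts in weighted graphs. Fractional marginals with degree
bounds, imposed through loops, appear in \cite{GST}. Perturbing a
half-integral solution by a random matching appears in \cite{GLLMNS}.
Reconnection by doubled edges is used for Path TSP by Seb\H{o} and van
Zuylen \cite{SZ} and by Li \cite{Li}, who also expresses its cost as an
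integral over thresholds.

\subsection{Our contribution}

A \emph{$k$-bottleneck} of $x$ is a cut of value less than $k$ that has
no edge of value $1$ and has a cycle of the support on each side. We
prove two results, both for arbitrary costs.

First, the four-thirds conjecture holds for half-integral solutions
without a $6$-bottleneck (Theorem~\ref{thm:half}). Hence a
half-integral counterexample must have two cycles that are separated by
a cut of $4$, $6$, $8$ or $10$ half-edges.

Second, for every solution $x$ there is a tour of cost at most
\[
\frac43\,c(x)+2\sum_{e\in B}c_ex_e,
\]
where $B$ is the set of edges that lie in a $36$-bottleneck
(Theorem~\ref{thm:gen}). In particular, the conjecture holds whenever
$x$ has no $36$-bottleneck. Nothing is assumed about the denominators
of $x$ or the degrees of its support.

To our knowledge, the best previous bounds for these two classes were
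the general ones, $1.49776$ and about $3/2-10^{-34}$. Both classes
contain the classical lower-bound family, so the integrality gap of
each is exactly $4/3$.

The main difficulty is to reach $4/3$ with no additive error. Giving
$F$ the marginals $\frac23x$ leads to $\frac43+O(1/k)$, because
reconnecting the vertices that $F$ misses uses up the whole budget. We
create slack by raising a random set of coordinates of $x$ to $1$. This
slack vanishes along paths whose values are close to $1$. We show that
the cost of merging the cycles of $F$ can be charged so that it
vanishes at the same rate.

\subsection{Organization}

Section~\ref{sec:prelim} shows how to sample even subgraphs and turn
them into tours. Section~\ref{sec:half} treats half-integral solutions
and Section~\ref{sec:gen} general ones. Section~\ref{sec:ex} extends
the general result to solutions with triangles and gives examples.

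\section{Preliminaries: Notation and definitions}\label{sec:prelim}

The graph $G=(V,E)$ has no loops but may have parallel edges, and two
parallel edges form a cycle. For $\emptyset\ne S\subsetneq V$, the cut
$\delta(S)$ is the set of edges with exactly one end in $S$. For a
partition $P$ of $V$, the set $\delta(P)$ consists of the edges between
different parts. We write $x(A)=\sum_{e\in A}x_e$ and
$c(x)=\sum_ec_ex_e$. An edge set $F$ is \emph{even} if all its degrees
are even, and it \emph{covers} the vertices at which its degree is
positive.

\subsection{The linear program and its bottlenecks}

We take $G$ to be the support of $x$. A \emph{solution} is a rational
vector $x\in(0,1]^E$ with
\[
x(\delta(S))\ge2\qquad\text{for all }\emptyset\ne S\subsetneq V.
\]
It is a \emph{subtour point} if, in addition, $G$ is simple and
$x(\delta(v))=2$ for all $v$. An edge is a \emph{unit edge} if $x_e=1$
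and is \emph{fractional} otherwise. Let $U$ be the set of unit edges.

\begin{definition}
A vertex set $S$ is \emph{cyclic} if $G[S]$ contains a cycle, and
\emph{acyclic} otherwise. A cut is \emph{cyclic} if both of its sides
are cyclic, and \emph{fractional} if it contains no unit edge. A
\emph{$k$-bottleneck} is a fractional cyclic cut $\delta(S)$ with
$x(\delta(S))<k$.
\end{definition}

\subsection{Random even subgraphs}

\begin{definition}
A vector $z\in(0,1]^E$ is \emph{admissible} if, for every cut
$\delta(S)$ and every $A\subseteq\delta(S)$ of odd size,
\begin{equation}\label{eq:parity}
\sum_{e\in A}(1-z_e)+\sum_{e\in\delta(S)\setminus A}z_e\ \ge\ 1.
\end{equation}
\end{definition}

We use the description of the $b$-factor polytope due to Edmonds and
Johnson \cite{Edm,EJ} (see also \cite[Chapters 33 and 36]{Sch}), in the
following case. Consider a graph in which loops are allowed; a loop
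counts twice in the degree and lies in no cut. Let $b(v)$ be an even
integer for each vertex $v$. Then the convex hull of the edge sets with
degrees $b$ is given by $0\le z\le1$, the degree equations and
\eqref{eq:parity}. A rational point of this polytope, or of the
matching polytope, can be written as a convex combination of vertices
in polynomial time \cite{GrLS}.

\begin{lemma}\label{lem:sample}
If $z$ is rational and admissible, then we can sample in polynomial
time an even set $F$ such that $\Pr[e\in F]=z_e$ for every edge $e$,
and for every vertex $v$,
\[
\Pr[F\text{ does not cover }v]=\max\{0,\ 1-z(\delta(v))/2\}.
\]
\end{lemma}

\begin{proof}
Put $b(v)=2\lceil z(\delta(v))/2\rceil$, and add at $v$ a loop of value
$(b(v)-z(\delta(v)))/2\in[0,1)$. The extended vector lies in the
$b$-factor polytope. Sample a $b$-factor with these marginals and
delete its loops. The result is even. The vertex $v$ is uncovered
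exactly when $b(v)=2$ and its loop was chosen.
\end{proof}

\begin{lemma}\label{lem:twothirds}
If $x$ is a solution and $x\le y\le1$, then $\frac23y$ is admissible.
\end{lemma}

\begin{proof}
If $|A|\ge3$, the first sum in \eqref{eq:parity} has at least three
terms, each at least $1/3$. If $A=\{e\}$, then \eqref{eq:parity} reads
$y(\delta(S)\setminus\{e\})\ge y_e$. The left side is at least
$2-x_e\ge1$.
\end{proof}

\subsection{Tours from even subgraphs}

The \emph{completion} of an even set $F$ is the following tour. Take
$F$ and two copies of every edge of $U\setminus F$. Then add two copies
of a cheapest edge set $J$ for which $(V,F\cup U\cup J)$ is connected.

\begin{definition}
A \emph{cluster} is a set $\emptyset\ne C\subsetneq V$ such that $G[C]$
is connected and $\delta(C)$ is fractional. Let $P$ be a partition of
$V$ into clusters. Merge two clusters whenever an edge of $F$ joins
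them. We call the resulting vertex sets \emph{classes} and denote their
number by $\kappa(P,F)$.
\end{definition}

\begin{lemma}\label{lem:complete}
Let $F$ be a random even set with marginals $p$, where $p_e\ge2/3$ for
all $e\in U$. Let $w\ge0$ be a vector on the fractional edges such that
\[
\E[\kappa(P,F)]-1\le w(\delta(P))
\]
for every partition $P$ of $V$ into clusters. Then the completion of
$F$ has expected cost at most
\[
\frac43\sum_{e\in U}c_e+\sum_{e\notin U}c_e(p_e+2w_e).
\]
\end{lemma}

\begin{proof}
Before $J$ is added, a unit edge is used $2-p_e\le4/3$ times on
average, and a fractional edge $p_e$ times. It remains to bound $c(J)$.

For $\tau\ge0$, let $P_\tau$ consist of the components of
$(V,\,U\cup\{e:c_e\le\tau\})$. This partition does not depend on $F$.
It is either a partition into clusters or $\{V\}$; in the second case
put $\kappa(P_\tau,F)=1$. Kruskal's algorithm, started from $F\cup U$,
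adds exactly $\kappa(P_\tau,F)-1$ edges of cost greater than $\tau$.
Every edge of $\delta(P_\tau)$ is fractional and costs more than
$\tau$. Therefore
\[
\E[c(J)]=\int_0^\infty\bigl(\E[\kappa(P_\tau,F)]-1\bigr)\,d\tau
\le\int_0^\infty w(\delta(P_\tau))\,d\tau
\le\sum_{e\notin U}c_ew_e.\qedhere
\]
\end{proof}

From now on the costs play no role in the analysis. We only have to
count classes.

\begin{lemma}\label{lem:classes}
Let $F$ be even and let $P$ be a partition of $V$ into clusters.
\begin{enumerate}
\item[(i)] An acyclic class is a single cluster, and $F$ covers none of
its vertices.
\item[(ii)] If at least two classes are cyclic, then for every cyclic
class $K$, the cut $\delta(K)$ is fractional, cyclic and disjoint from
$F$.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge of $F\cup U$ leaves a class $K$. So the edges of $F$ inside $K$
form an even set, which is empty if $K$ is acyclic. This gives (i). For
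(ii), the complement of $K$ contains another cyclic class.
\end{proof}

\begin{lemma}\label{lem:nocut}
If a solution $x$ has no fractional cyclic cut, then we can sample in
polynomial time a tour of expected cost at most $\frac43c(x)$.
\end{lemma}

\begin{proof}
Sample $F$ with marginals $p=\frac23x$, using Lemmas~\ref{lem:sample}
and~\ref{lem:twothirds}. At most one class is cyclic, so
$\kappa(P,F)-1$ is at most the number of clusters with no covered
vertex. A cluster $C$ has no covered vertex with probability at most
$1/3\le x(\delta(C))/6$. Hence Lemma~\ref{lem:complete} applies with
$w=x/3$, and $p+2w=\frac43x$.
\end{proof}

\section{Solutions without bottlenecks: The half-integral case}
\label{sec:half}

\begin{theorem}\label{thm:half}
Let $x$ be a half-integral subtour point with no $6$-bottleneck. For
all costs $c\ge0$, we can sample in polynomial time a tour of expected
cost at most $\frac43c(x)$.
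\end{theorem}

By Lemma~\ref{lem:nocut}, we may assume that $x$ has a fractional
cyclic cut. A cycle of unit edges would have to be all of $G$, so the
components of $(V,U)$ are paths, possibly single vertices. We call them
\emph{unit paths}. By the degree and cut constraints, exactly four
half-edges leave each unit path, and no half-edge has both ends on it.
If the path has an edge, then each of its ends has two of these
half-edges.

Contract each unit path to a \emph{node}. We obtain a 4-regular,
4-edge-connected multigraph $Q$; let $N$ be its number of nodes. The
cuts of $Q$ are the fractional cuts of $G$, and a set of nodes is
cyclic in $Q$ exactly when the union of its paths is cyclic in $G$. So
every cyclic cut of $Q$ has at least $12$ edges. Counting degrees gives
the following.

\begin{fact}\label{fact:count}
Let $W$ be a set of $m\ge1$ nodes. If $W$ is acyclic, then at least
$2m+2$ edges of $Q$ leave it. If $W$ is the node set of a cycle, then
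at most $2m$ edges leave it.
\end{fact}

\begin{lemma}\label{lem:size}
$N\ge17$.
\end{lemma}

\begin{proof}
The graph $Q$ has two disjoint cycles. The node set of each defines a
cyclic cut, so each has at least six nodes, and $N\ge12$. Suppose that
some cycle has at most five nodes. At most ten edges leave its node
set. The other side has at least seven nodes, so it is cyclic by
Fact~\ref{fact:count}, and we have a $6$-bottleneck. Hence $Q$ has
girth at least six, and $1+4+12$ distinct nodes lie within distance two
of any node.
\end{proof}

Our hypothesis concerns only fractional cuts. The next lemma extracts
from it a bound for all cyclic cuts.

\begin{lemma}\label{lem:six}
Every cyclic cut of $G$ has at least six edges.
\end{lemma}

\begin{proof}
Suppose that a cyclic cut $\delta(S)$ has $j$ unit edges and $h$
half-edges, where $j+h\le5$. Call a unit path \emph{split} if it has an
edge in $\delta(S)$. Let $W$ be the set of nodes whose paths lie
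entirely in $S$.

An edge of $Q$ that leaves $W$ either belongs to $\delta(S)$ or goes to
a vertex of $S$ that is an end of a split path. There are at most $j$
such ends, because a split path with both ends in $S$ has at least two
edges in $\delta(S)$. So at most $h+2j\le10$ edges leave $W$. The paths
outside $W$ together contain $V\setminus S$, so the complement of $W$
is cyclic. It follows that $W$ is empty or acyclic, and $|W|\le4$ by
Fact~\ref{fact:count}.

In the same way, at most four unit paths lie entirely in
$V\setminus S$. At most five are split. Thus $N\le13$, contrary to
Lemma~\ref{lem:size}.
\end{proof}

For a matching $M$ of $Q$, define a vector on the edges of $G$ by
\[
z^M_e=\begin{cases}
5/6&\text{if }e\in U,\\
1/4&\text{if }e\in M,\\
7/12&\text{otherwise.}
\end{cases}
\]
This is the average of $x$ and the M\"omke--Svensson marginals on
$G-M$. Neither of the two has to be admissible, but their average is.

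\begin{lemma}\label{lem:zM}
The vector $z^M$ is admissible. Moreover, every unit path contains a
vertex $v$ with $z^M(\delta(v))\ge2$.
\end{lemma}

\begin{proof}
We first check \eqref{eq:parity} for $S=\{v\}$. If $v$ has four
half-edges, each of the four terms is at least $1/4$. Otherwise the
values at $v$ are
\[
(\tfrac56,\tfrac56),\qquad(\tfrac56,\tfrac7{12},\tfrac14)\qquad
\text{or}\qquad(\tfrac56,\tfrac7{12},\tfrac7{12}).
\]
In each case no value exceeds the sum of the others, which settles
$|A|=1$. The total is at most $2$, which settles $|A|=3$.

Next let $G[S]$ be a tree with at least one edge, and use induction on
$|S|$. Deleting a tree edge $f$ splits $S$ into $S_1$ and $S_2$. Let
$A_i=A\cap\delta(S_i)$, numbered so that $|A_1|$ is odd and $|A_2|$ is
even. Let $D_i$ be the contribution of $\delta(S_i)\setminus\{f\}$ to
the left side of \eqref{eq:parity}. The inequalities for $(S_1,A_1)$
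and $(S_2,A_2\cup\{f\})$ are
\[
D_1+z^M_f\ge1\qquad\text{and}\qquad D_2+1-z^M_f\ge1.
\]
Their sum gives $D_1+D_2\ge1$. If $G[S]$ is a forest, apply the tree
case to a component that meets an odd number of edges of $A$. This
covers every cut with an acyclic side. Any other cut has at least six
edges by Lemma~\ref{lem:six}, and each contributes at least $1/6$.

Finally, at most one of the four half-edges of a unit path is in $M$.
If the path has an edge, one of its ends has values
$(\frac56,\frac7{12},\frac7{12})$, with total $2$. If it is a single
vertex, the total is at least $\frac14+3\cdot\frac7{12}=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Edmonds' theorem \cite{Edm}, a nonnegative vector is a convex
combination of matchings if it sums to at most $1$ at each node and to
at most $(|W|-1)/2$ inside each odd set $W$. The constant vector
$(N-1)/(4N)$ on $Q$ satisfies these conditions. Indeed, a nonempty
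proper subset $W$ spans at most $2|W|-2$ edges, and $Q$ has $2N$ edges.
Sample a matching $M$ with these marginals, and then sample $F$ from
$z^M$ by Lemma~\ref{lem:sample}. Unit edges have marginal $5/6$, and
each half-edge has marginal
\[
p_e=\frac7{12}-\frac13\cdot\frac{N-1}{4N}=\frac12+\frac1{12N}.
\]

Fix a partition $P$ into clusters and let $Z=|\delta(P)\setminus F|$.
Every cluster contains a unit path, so it has a covered vertex by
Lemmas~\ref{lem:sample} and~\ref{lem:zM}. By Lemma~\ref{lem:classes},
all classes are cyclic. If there are at least two, then at least $12$
edges of $\delta(P)\setminus F$ leave each of them, so
$\kappa(P,F)\le Z/6$. Since $Z\le2N$,
\[
\kappa(P,F)-1\le Z\Bigl(\frac16-\frac1{2N}\Bigr).
\]
This also holds when there is only one class. We have
$\E[Z]\le|\delta(P)|/2$, so Lemma~\ref{lem:complete} applies with
$w_e=\frac1{12}-\frac1{4N}$. For each half-edge,
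\[
p_e+2w_e=\frac23+\frac1{12N}-\frac1{2N}\le\frac43x_e.\qedhere
\]
\end{proof}

\section{Solutions without bottlenecks: The general case}
\label{sec:gen}

\begin{theorem}\label{thm:gen}
Let $x$ be any solution, and let $B$ be the set of edges that lie in a
$36$-bottleneck. For all costs $c\ge0$, we can sample in polynomial
time a tour of expected cost at most
\[
\frac43\,c(x)+2\sum_{e\in B}c_ex_e.
\]
In particular, if $x$ has no $36$-bottleneck, the expected cost is at
most $\frac43c(x)$.
\end{theorem}

\subsection{Raising random edges}

The algorithm has three steps and does not need to know $B$.
\begin{enumerate}
\item Put each edge $e$ into a set $R$ independently with probability
$x_e/3$.
\item Let $y_e=1$ for $e\in R$ and $y_e=x_e$ otherwise. Sample $F$ from
$\frac23y$ by Lemmas~\ref{lem:sample} and~\ref{lem:twothirds}.
\item Return the completion of $F$.
\end{enumerate}
The marginals of $F$ are
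\[
p_e=\frac23x_e+\frac29x_e(1-x_e)\ \le\ \frac89x_e,
\]
and $p_e=2/3$ on unit edges. What remains for doubling the edge $e$ is
\[
a_e=\frac12\Bigl(\frac43x_e-p_e\Bigr)
=\frac13x_e-\frac19x_e(1-x_e)\ \ge\ 0.
\]

For a cluster $C$, define
\[
t(C)=x(\delta(C))-2\qquad\text{and}\qquad
s(C)=\sum_{e\in\delta(C)}x_e(1-x_e).
\]
Then $t(C)\ge0$ and $0\le s(C)\le2+t(C)$. Both quantities are small
when $\delta(C)$ consists essentially of two edges of value close to
$1$. We give $C$ half of the amount $a_e$ on each edge of its cut, so
its budget is
\begin{equation}\label{eq:budget}
\frac12\,a(\delta(C))=\frac13+\frac{t(C)}6-\frac{s(C)}{18}.
\end{equation}
The last term is the price of raising. The next lemma measures the
gain.

\begin{lemma}\label{lem:gain}
Let $C$ be a cluster, and write $t=t(C)$ and $s=s(C)$. Then
\[
\Pr[F\text{ covers no vertex of }C]\ \le\
\frac13+\frac5{36}\,t-\frac{13}{162}\,s.
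\]
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $1-x_e$ over $e\in R\cap\delta(C)$, with
$m=0$ if there is no such edge. Some $v\in C$ has
$y(\delta(v))\ge2+m$. Given $R$, Lemma~\ref{lem:sample} shows that $v$
is uncovered with probability at most $(1-m)/3$. So it suffices to
prove
\begin{equation}\label{eq:gain}
\frac13\E[m]+\frac5{36}\,t\ \ge\ \frac{13}{162}\,s.
\end{equation}

For $u\in[0,1]$, let $X(u)$ be the sum of $x_e$ over the edges
$e\in\delta(C)$ with $1-x_e>u$. Then $0\le X(u)\le2+t$ and
$\int_0^1X(u)\,du=s$. The edges of $R$ are independent, so
\[
\E[m]=\int_0^1\Pr[m>u]\,du\ \ge\
\int_0^1\bigl(1-\exp(-X(u)/3)\bigr)\,du.
\]
Thus \eqref{eq:gain} follows by integration from
\begin{equation}\label{eq:point}
\frac{1-\exp(-X/3)}3+\frac5{36}\,t\ \ge\ \frac{13}{162}\,X
\qquad(0\le X\le2+t).
\end{equation}
To prove \eqref{eq:point}, note that
\[
\exp(2/3)\ge1+\frac23+\frac29+\frac4{81}=\frac{157}{81}>\frac{27}{14}.
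\]
Hence the first term of \eqref{eq:point} is at least $13/81$ at $X=2$.
This term is concave and vanishes at $0$, which gives \eqref{eq:point}
for $X\le2$. For $X>2$ it is still at least $13/81$, and
$\frac5{36}t\ge\frac{13}{162}(X-2)$.
\end{proof}

\subsection{Charging classes to clusters}

Call a cluster \emph{stranded} if it is acyclic and $F$ covers none of
its vertices. The \emph{charge} of a cluster $C$ is
\[
q(C)=\begin{cases}
1&\text{if $C$ is stranded},\\[2pt]
x(\delta(C)\setminus F)/36&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:charge}
For every partition $P$ into clusters and every outcome $F$,
\[
\kappa(P,F)-1\ \le\ \sum_{C\in P}q(C)+x(B\cap\delta(P)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classes}(i), each acyclic class is a stranded cluster
and has charge $1$. This proves the inequality if at most one class is
cyclic. Otherwise let $K$ be a cyclic class. By
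Lemma~\ref{lem:classes}(ii), $\delta(K)$ is a fractional cyclic cut
disjoint from $F$.

No cluster in $K$ is stranded, since a stranded cluster is a class by
itself. So the clusters in $K$ have total charge at least
$x(\delta(K))/36$. This is at least $1$ unless $\delta(K)$ is a
$36$-bottleneck. In that case $\delta(K)\subseteq B\cap\delta(P)$ and
$x(\delta(K))\ge2$. Each edge leaves at most two classes, so there are
at most $x(B\cap\delta(P))$ classes of this last kind.
\end{proof}

\begin{lemma}\label{lem:budget}
Every cluster $C$ satisfies $\E[q(C)]\le\frac12a(\delta(C))$.
\end{lemma}

\begin{proof}
Write $t=t(C)$ and $s=s(C)$, and let
\[
Y=t+\sum_{e\in F\cap\delta(C)}(1-x_e)\ \ge\ 0.
\]
Since $p_e\le\frac89x_e$,
\begin{equation}\label{eq:Y}
\frac{\E[Y]}{36}\le\frac t{36}+\frac2{81}\,s.
\end{equation}
If $F$ meets $\delta(C)$, it does so in at least two edges, and then
\[
x(\delta(C)\setminus F)=2+t-x(F\cap\delta(C))\le Y.
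\]

\medskip\noindent
\textbf{Case (i): $C$ is acyclic.} If $F$ covers a vertex of $C$, a
cycle of $F$ through this vertex must leave $C$. So either $C$ is
stranded or $q(C)\le Y/36$. By Lemma~\ref{lem:gain} and \eqref{eq:Y},
\[
\E[q(C)]\le\frac13+\frac5{36}\,t-\frac{13}{162}\,s
+\frac t{36}+\frac2{81}\,s=\frac13+\frac t6-\frac s{18},
\]
which is the budget \eqref{eq:budget}.

\medskip\noindent
\textbf{Case (ii): $C$ is cyclic.} Now $C$ is never stranded, and
$q(C)\le(2+Y)/36$ whether or not $F$ meets $\delta(C)$. By
\eqref{eq:budget}, \eqref{eq:Y} and $s\le2+t$,
\[
\frac12a(\delta(C))-\E[q(C)]\ \ge\
\frac5{18}+\frac5{36}\,t-\frac{13}{162}\,s
\ \ge\ \Bigl(\frac5{36}-\frac{13}{162}\Bigr)(2+t)\ >\ 0.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Lemmas~\ref{lem:charge} and~\ref{lem:budget} give
\[
\E[\kappa(P,F)]-1\le a(\delta(P))+x(B\cap\delta(P))
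\]
for every partition $P$ into clusters. Apply Lemma~\ref{lem:complete}
with $w_e=a_e+x_e$ for $e\in B$ and $w_e=a_e$ for the other fractional
edges. Since $p_e+2a_e=\frac43x_e$, the bound follows.
\end{proof}

\section{Triangles and examples}\label{sec:ex}

A \emph{half-triangle} of a subtour point is a triangle of edges of
value $1/2$ in which each vertex also has a unit edge. Half-triangles
are vertex-disjoint. They usually create bottlenecks, but the rule of
Boyd and Carr \cite{BC} lets us contract them first.

\begin{corollary}\label{cor:tri}
Let $x$ be a subtour point, and let $x'$ arise by contracting all its
half-triangles. If $x'$ has no $36$-bottleneck, then for all costs
$c\ge0$ there is a tour of cost at most $\frac43c(x)$.
\end{corollary}

\begin{proof}
The vector $x'$ is a solution; run the algorithm of
Section~\ref{sec:gen} on it. A contracted triangle is a vertex with
three edges, all unit. By Lemma~\ref{lem:sample} it is always covered.
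So exactly two of its edges are in $F$ and the third is doubled, and
each edge is the doubled one with probability $1/3$. Restore the
triangle and add its two edges at the vertex whose unit edge is
doubled. The result is connected and has even degrees. Each triangle
edge $e$ is used with probability $2/3=\frac43x_e$.
\end{proof}

When every fractional edge lies in a half-triangle, $x'$ has no
fractional cut at all, and we recover the theorem of \cite{BC}.

\paragraph{The factor $4/3$ is tight.}
Take the classical example: two half-triangles joined by three unit
paths, each with $\ell\ge3$ vertices. Every fractional cut has a single
path on one side, so there is no $k$-bottleneck for any $k$. With unit
costs, $c(x)=3\ell$. In a tour, all edges of one path have
multiplicities of the same parity, and the three parities cannot all be
odd. An odd path costs at least $\ell-1$. An even path has at most one
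unused edge, so it costs at least $2(\ell-2)\ge\ell-1$. Every tour
therefore costs at least $4\ell-6$, and the factor $4/3$ in
Theorems~\ref{thm:half} and~\ref{thm:gen} cannot be lowered.

\paragraph{The theorems cover new extreme points.}
There is a constant $\eta>0$ with the following property. For every $g$
there are arbitrarily large 4-regular, 4-edge-connected, nonbipartite
graphs $Q$ of girth at least $g$ in which at least $\eta|W|$ edges
leave each set $W$ of at most half the nodes. Random 4-regular graphs
have these properties with probability bounded away from zero
\cite{Bol,Wor}. Every cyclic cut of such a graph has at least $\eta g$
edges, and we take $g$ large.

Since $Q$ is not bipartite, an Euler tour returns to some node after an
odd number of steps. This splits the edges of $Q$ into two closed
trails of odd length. Replace each node by a unit edge whose ends
correspond to the two passages of the trails through the node, and give
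the old edges value $1/2$. The result is a subtour point
\cite[Lemma~4]{Bha} with no $36$-bottleneck. Its half-edges form two
odd cycles, so the degree equations determine their values and the
point is extreme.

No half-edge of this point lies on a closed trail of $2x$ of length at
most four. By Lemma~\ref{lem:six}, each tight cut has an acyclic side,
which must then be a single vertex or a unit edge. So the point belongs
to none of the classes of \cite{BC,Bha,JKW}.

\section{Conclusions}

We have proved the four-thirds conjecture, for all costs, for solutions
without small fractional cyclic cuts. This falls short of the full
conjecture, even in the half-integral case, and the hypothesis is a
real restriction. For example, Theorem~\ref{thm:half} applies to a
large contracted graph $Q$ only if $Q$ has girth at least six. Our
results complement those of \cite{Bha,JKW} and do not contain them.

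The results do show where a counterexample would have to put its cost.
By Theorem~\ref{thm:gen}, if every tour costs at least
$(\frac43+\varepsilon)c(x)$, then at least an $\varepsilon/2$ fraction
of $c(x)$ lies on $36$-bottlenecks. We have not tried to optimize the
constant $36$. The constant $6$ is the natural limit of counting cycles
by their cuts, since patching a 2-factor of hexagons by doubled edges
costs exactly one third more in the limit. To go below it, one would
need to sample even subgraphs that cross the remaining small cuts with
good probability, while keeping each unit edge with probability at
least $2/3$.

\end{document}
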